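\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Conifold Strata in Toric Degenerations of\\
Partial Flag Manifolds: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batyrev, Ciocan-Fontanine, Kim and van Straten proved that the toric
degeneration $P(n_1,\dots,n_l,n)$ of a partial flag manifold is singular
exactly along conifold strata of codimension $3$, one for each box of a
certain planar graph. This generalizes a conjecture of Gonciulea and
Lakshmibai. We prove their theorem, for all partial flag manifolds,
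directly from the definition of the fan by counting the connected
components of a subgraph. We also give short proofs of the accompanying
results on the small desingularization and the equations of
$P(n_1,\dots,n_l,n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Gonciulea and Lakshmibai \cite{GL1} degenerated the partial flag manifold
$F(n_1,\dots,n_l,n)$ to a toric variety $X$ given by quadratic binomials.
For Grassmannians they conjectured a description of the singular locus of
$X$ \cite{GL2}. Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCKS}
identified $X$ with a toric variety $P$ built from a graph $\Gamma$, and
showed for every flag type that the singular locus of $P$ is a union of
conifold strata indexed by the boxes of $\Gamma$
\cite[Theorem 3.1.4]{BCKS}. This theorem underlies their mirror
construction by conifold transitions.

Their proof classifies the facets of the polytope of $P$ by meanders,
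constructs a small desingularization, finds its Mori cone, and locates the
exceptional set by means of Reid's theory of toric contractions
\cite{Reid}. Brown and Lakshmibai gave a combinatorial proof for
Grassmannians \cite{BL2} and extended it to distributive lattices whose
join-irreducibles form a grid lattice \cite{BL1}. They work on the affine
variety defined by the binomials, use a correspondence between faces of its
cone and embedded sublattices, and analyse incomparable pairs of
irreducible elements. The result closest to our argument is Wagner's
criterion \cite{W}: the faces of an order polytope correspond to
contractions of the poset, and the toric variety is smooth along an orbit
exactly when all fibres of the contraction are trees (see also
\cite[\S 2]{M}). Altmann and van Straten \cite{AvS} showed for general
quiver polytopes that the two-dimensional faces are unit triangles or unit
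squares.

The proof given here needs no classification of faces or of cycles, no
desingularization and no distributive lattices. It also does not use the
reflexivity of the polytope or the isomorphism $P\cong X$. We assign each
edge of $\Gamma$ to its upper or right end. If two edges on a face of the
polytope are assigned to the same vertex, then the face contains a whole
box. If this never happens, a count of components shows that the edges on
the face give part of a lattice basis. The same count gives the conifold
chart, and it does so at every point lying on exactly one stratum, not only
at a generic one.

Several ingredients are known. Forests give lattice bases in
\cite{W,M}. The shift by a rank function which we use relates the polytope
to the Gelfand--Tsetlin polytope \cite[\S 3]{NNU}, \cite[Theorem C]{RW}.
The fact that equalities on two sides of a box can force the other two is
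familiar for Gelfand--Tsetlin patterns (compare \cite[\S 3]{JS}). Square
faces arising from $4$-cycles of directed graphs appear in
\cite[\S 4]{KPT}. Our contribution is the shortcut of
Lemma~\ref{count}, which yields both halves of the theorem at once.

Section 2 sets up $\Gamma$ and $P$ in coordinates, and \S\ref{ss:sing}
contains the whole proof of the theorem. The last two subsections are not
used in that proof. In \S\ref{ss:res} we recover the small
desingularization of \cite{BCKS} and the reflexivity of the polytope
without meanders. In \S\ref{ss:GL} we prove $P\cong X$ by the method of
Hibi \cite{H} and deduce the conjecture in its original form.

\section{The toric variety of a partial flag manifold}

Fix integers $0=n_0<n_1<\dots<n_l<n_{l+1}=n$ with $l\ge 1$. The objects
below are those of \cite[\S 2]{BCKS}, with the origin placed at the centre
of the lower left square of the ladder diagram.

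\subsection{The graph $\Gamma$}

\begin{definition}
The {\bf dots} are the elements of
\[
D=\bigcup_{i=1}^{l}\{(x,y)\in\Z^2 : 0\le x<n_i,\ 0\le y<n-n_i\}.
\]
The {\bf stars} are the points $s_i=(n_{i-1},\,n-n_i)$, $1\le i\le l+1$.
They form a set $S$ disjoint from $D$. The graph $\Gamma$ has vertex set
$V=D\cup S$. Its edge set $E$ consists of the unit segments between
vertices, oriented downwards or to the right. An edge $e$ runs from its
tail $t(e)$ to its head $h(e)$.
\end{definition}

Two properties follow at once from the coordinates. First,
\begin{equation}\label{young}
\text{if $v\in V$, $w\in\Z^2$, $w\ne v$ and $0\le w\le v$ coordinatewise,
then $w\in D$.}
\end{equation}
Second, the function $r(x,y)=x-y+n-n_1$ vanishes at $s_1$ and satisfies
\begin{equation}\label{rank}
r(h(e))-r(t(e))=1\quad(e\in E),\qquad r(s_1)<r(s_2)<\dots<r(s_{l+1}).
\end{equation}
By (\ref{young}), each vertex $(x,y)$ lies on an oriented path from $s_1$
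to $s_{l+1}$, namely the one through $(0,y)$, $(x,y)$ and $(x,0)$.

\begin{definition}
A {\bf box} is the set of four sides of a unit square with vertices in $V$,
and $B$ is the set of boxes. We always label a box as follows:
\[
\begin{array}{ccc}
a&\xrightarrow{\ e_3\ }&q\\[2pt]
\llap{$\scriptstyle e_1$}\big\downarrow&&
\big\downarrow\rlap{$\scriptstyle e_4$}\\[2pt]
p&\xrightarrow{\ e_2\ }&c
\end{array}
\]
A vertical edge is {\bf owned} by its upper end, and a horizontal edge by
its right end.
\end{definition}

By (\ref{young}), the vertices $a,p,c$ of a box are dots. Also, a vertex
owns at most two edges, and if it owns two, they are the edges $e_3,e_4$ of
a box.

\subsection{The polytope $\Delta$ and the variety $P$}

Let $N=\Z^V/\Z^S\cong\Z^D$ and $N_\R=N\otimes\R$. A linear form on $N_\R$
is a function $\lambda:V\to\R$ which vanishes on the stars. Define
$\delta:\Z^E\to N$ by $\delta(e)=h(e)-t(e)$. In every box
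\begin{equation}\label{box}
\delta(e_1)+\delta(e_2)=\delta(e_3)+\delta(e_4).
\end{equation}

Let $\Delta\subset N_\R$ be the convex hull of $\delta(E)$. A linear form
which is $\le 0$ on $\Delta$ is non-increasing along all oriented paths
from $s_1$ to $s_{l+1}$ and vanishes at both ends, so it is zero. Hence $0$
is an interior point of $\Delta$.

\begin{definition}
By a {\bf face} we mean a set $\Theta=\Delta\cap\{\lambda=1\}$, possibly
empty, where $\lambda$ is a linear form with $\lambda\le1$ on $\Delta$. Put
\[
E_\Theta=\{e\in E:\lambda(\delta(e))=1\},
\]
and let $\sigma_\Theta$ be the cone generated by $\delta(E_\Theta)$. These
cones form a complete fan $\Sigma$, whose toric variety is
$P=P(n_1,\dots,n_l,n)$.
\end{definition}

We use the following basic facts \cite[\S\S 1.3, 2.1, 3.1]{F}. Each face
$\Theta$ gives an affine open set
$U_\Theta=\operatorname{Spec}\C[\sigma_\Theta^\vee\cap N^*]$ with a unique
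closed torus orbit $O_\Theta$, of codimension $\dim\sigma_\Theta$. These
orbits partition $P$, and $O_\Theta\subset\overline{O_{\Theta'}}$ if and
only if $\Theta'\subset\Theta$. A cone generated by part of a basis of $N$
has a smooth chart, and a product of cones gives the product of the charts.

\section{Singularities of $P(n_1,\dots,n_l,n)$}

\subsection{Singular locus}\label{ss:sing}

\begin{lemma}\label{face}
For each box $b$ there is a face $\Theta_b$ with $E_{\Theta_b}=b$.
\end{lemma}

\begin{proof}
Let $\lambda$ be $-1$ at the dot $a$, $1$ at the dot $c$, and $0$
elsewhere. It increases only along the edges which leave $a$ or enter $c$.
These are the four edges of $b$, and along each of them it increases by
$1$.
\end{proof}

\begin{lemma}\label{count}
Let $\Theta$ be a face, and let $A$ be obtained from $E_\Theta$ by deleting
the top edge $e_3$ of every box contained in $E_\Theta$. Then the vectors
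$\delta(e)$, $e\in A$, form part of a basis of $N$.
\end{lemma}

\begin{proof}
Let $\lambda$ define $\Theta$. If a vertex owns two edges of $E_\Theta$,
they are the edges $e_3,e_4$ of a box. Then (\ref{box}) gives
$\lambda(\delta(e_1))+\lambda(\delta(e_2))=2$, so the whole box lies in
$E_\Theta$ and $e_3\notin A$. Thus each vertex owns at most one edge of
$A$, and exactly $|V|-|A|$ vertices own none. Call these vertices roots.

Start at any vertex and keep moving along the edge of $A$ owned by the
current vertex. Since $x+y$ decreases, the walk ends at a root. The two
ends of an edge of $A$ lead to the same root. So the graph $(V,A)$ has one
root in each connected component, and hence $|V|-|A|$ components.

By (\ref{rank}), the function $r-\lambda$ is constant on each component and
takes different values at different stars. Therefore exactly
$|V|-|A|-|S|=|D|-|A|$ components contain no star.

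The group $N/\langle\delta(A)\rangle$ arises from $\Z^V$ by identifying the
vertices in each component and setting the stars equal to zero. So it is
free of rank $|D|-|A|$. Hence $\langle\delta(A)\rangle$ is a direct summand
of $N$ of rank $|A|$, and its $|A|$ generators are a basis of it.
\end{proof}

\begin{definition}
For $b\in B$, let $W_b\subset P$ be the closure of $O_{\Theta_b}$. Let
$Q=\{z_1z_2=z_3z_4\}\subset\C^4$ be the three-dimensional ordinary double
point, or {\bf conifold}.
\end{definition}

\begin{theorem}\label{main}
The singular locus of $P$ is $\bigcup_{b\in B}W_b$, and the $W_b$ are
distinct irreducible subvarieties of codimension $3$. Every point of $W_b$
which lies on no other $W_{b'}$ has a Zariski open neighbourhood
isomorphic to
\[
Q\times\C^{j}\times(\C^*)^{|D|-3-j}
\]
for some $j\ge0$, in which $W_b$ is the preimage of the vertex of $Q$.
\end{theorem}

\begin{proof}
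By Lemma~\ref{face}, an orbit $O_\Theta$ lies in $W_b$ if and only if
$b\subset E_\Theta$. If $E_\Theta$ contains no box, then $U_\Theta$ is
smooth by Lemma~\ref{count}. So $P$ is smooth outside $\bigcup W_b$.

Suppose that $E_\Theta$ contains exactly one box $b$. By Lemma~\ref{count}
and (\ref{box}), $N$ has a basis $u_1,\dots,u_{|D|}$, beginning with
$\delta(e_1),\delta(e_2),\delta(e_4)$, such that $\sigma_\Theta$ is
generated by
\[
u_1,\ u_2,\ u_3,\ u_1+u_2-u_3\qquad\text{and}\qquad u_4,\dots,u_{3+j}.
\]
The first four vectors generate $\sigma_{\Theta_b}$. Their dual semigroup
$\{\alpha\in\Z_{\ge0}^3:\alpha_3\le\alpha_1+\alpha_2\}$ is generated by
$(1,0,0)$, $(0,1,1)$, $(0,1,0)$, $(1,0,1)$, and so defines $Q$. Thus
$U_\Theta$ is the asserted product.

This applies in particular to $\Theta=\Theta_b$, with $j=0$. Hence
$O_{\Theta_b}$ has codimension $3$, lies on no other $W_{b'}$, and consists
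of singular points. The singular locus is closed, so it contains $W_b$.
\end{proof}

\subsection{Small desingularization}\label{ss:res}

The subsets of $E$ and the relations used here come from
\cite[\S 2.1]{BCKS}.

\begin{definition}
The {\bf corner} of a box is the pair $\{e_1,e_2\}$. For $1\le i\le l$, the
$i$-th {\bf roof} is the edge set of the oriented path which joins the
points
\[
s_i,\quad (n_{i-1},\,n-n_i-1),\quad (n_i-1,\,n-n_i-1),\quad
(n_i-1,\,n-n_{i+1}),\quad s_{i+1}
\]
by straight segments. A {\bf block} is a corner or a roof.
\end{definition}

The blocks partition $E$. Indeed, an edge with lower or left end $v$ lies
in a corner, necessarily unique, exactly when $v+(1,1)\in V$. Otherwise, by
(\ref{young}), each of its ends is the last vertex on its diagonal
$r=\mathrm{const}$. These last vertices are precisely the vertices of the
path formed by the roofs.

\begin{lemma}\label{normal}
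Each $u\in N_\R$ has a unique expression $u=\sum_{e\in E}m_e\delta(e)$ with
$\min_{e\in K}m_e=0$ for every block $K$. If $u\in N$, the $m_e$ are
integers. If $u\in\sigma_\Theta$, then $m_e=0$ for $e\notin E_\Theta$.
\end{lemma}

\begin{proof}
Each block $K$ gives an element $\rho_K\in\ker\delta$, namely
$e_1+e_2-e_3-e_4$ for a corner and $\sum_{e\in K}e$ for a roof. List first
the corners, by increasing value of $x+y$ at the vertex $p$, and then the
roofs. Then $\rho_K$ equals $1$ on $K$ and $0$ on all earlier blocks, so
the $|B|+l$ elements $\rho_K$ are linearly independent. Counting edges by
their owners gives $|E|=|V|-1+|B|=|D|+|B|+l$, and $\delta:\Z^E\to N$ is
onto because $\Gamma$ is connected. Hence the $\rho_K$ are a basis of the
kernel of $\delta$ over $\R$.

Choose $m^0\in\R^E$ with $\delta(m^0)=u$. The preimages of $u$ are the
vectors $m=m^0-\sum\tau_K\rho_K$. The condition on the block $K$ says that
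$\tau_K$ is the minimum over $K$ of
$m^0-\sum_{K'<K}\tau_{K'}\rho_{K'}$. This recursion has a unique solution,
which is integral if $m^0$ is.

If $u\in\sigma_\Theta$, choose $m^0\ge0$ supported on $E_\Theta$, and let
$\lambda$ define $\Theta$. Each step of the recursion has $\tau_K\ge0$,
keeps the coordinates nonnegative, and does not increase their sum. So
\[
\sum m_e\le\sum m^0_e=\lambda(u)=\sum m_e\,\lambda(\delta(e)),
\]
which forces $\lambda(\delta(e))=1$ whenever $m_e>0$.
\end{proof}

\begin{proposition}
The cones generated by $\delta(A)$, where $A\subset E$ contains no block,
form a fan $\widehat\Sigma$ which defines a small crepant desingularization
of $P$. The polytope $\Delta$ is reflexive, so $P$ is a Gorenstein Fano
variety.
\end{proposition}

\begin{proof}
By Lemma~\ref{normal}, $\delta$ maps the union of the orthants
$\R_{\ge0}^A$ bijectively onto $N_\R$, and lattice points correspond to
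lattice points. So $\widehat\Sigma$ is a complete smooth fan. The last
assertion of the lemma, applied to $u=\sum_{e\in A}\delta(e)$, shows that
it refines $\Sigma$. Hence each facet of $\Delta$ contains a basis of $N$,
and its defining form is integral. This is reflexivity.

The positive definite quadratic form
$\sum_{d\in D}u_d^2+(\sum_{d\in D}u_d)^2$ on $N_\R=\R^D$ equals $2$ at
every $\delta(e)$. So every $\delta(e)$ is a vertex of $\Delta$, and
$\widehat\Sigma$ has no new rays. The desingularization is therefore small,
and hence crepant.
\end{proof}

\subsection{The conjecture of Gonciulea and Lakshmibai}\label{ss:GL}

\begin{definition}
A {\bf filter} is a nonempty proper subset $I\subset V$ such that
$t(e)\in I$ implies $h(e)\in I$. Its {\bf type} is the unique
$i\in\{1,\dots,l\}$ with $s_i\notin I$ and $s_{i+1}\in I$. Put
\[
R=\C[z_I: I\text{ a filter}]\,/\,(z_Iz_J-z_{I\cap J}\,z_{I\cup J}).
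\]
This ring is $\Z^l$-graded by type, and it defines a subscheme $X$ of a
product of $l$ projective spaces.
\end{definition}

A filter of type $i$ contains all vertices with $x\ge n_i$ and none with
$y\ge n-n_i$. In the remaining rectangle it consists of the dots under an
arbitrary monotone staircase path from $(n_i-\frac12,\,n-n_i-\frac12)$ to
$(-\frac12,-\frac12)$. These are the positive paths of \cite{BCKS}, and
union and intersection of filters correspond to upper and lower envelopes
of paths. So $X$ is the variety considered in \cite[\S 3.2]{BCKS}, to which
$F(n_1,\dots,n_l,n)$ degenerates flatly by \cite{GL1}.

\begin{proposition}
There is an isomorphism $P\cong X$ under which $W_b$ is defined by the
vanishing of the coordinates $z_I$ with $a\notin I$ and $c\in I$, that is,
of those whose path passes through the centre of $b$.
\end{proposition}

\begin{proof}
We first repeat the argument of \cite{H}. Let $M$ be the semigroup of
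functions $f:V\to\Z$ which vanish at $s_1$ and are non-decreasing along
edges. Sending $z_I$ to the indicator function of $I$ defines a map
$R\to\C[M]$. Replacing an incomparable pair $I,J$ in a monomial by
$I\cap J$, $I\cup J$ increases $\sum|I|^2$, so $R$ is spanned by the
monomials whose filters are nested. Each $f\in M$ is the image of exactly
one such monomial, the one given by the nonempty sets among
$\{f\ge1\}\supset\{f\ge2\}\supset\cdots$. Hence $R\cong\C[M]$, and $f$ has
multidegree $(f(s_{i+1})-f(s_i))_{i}$.

By (\ref{rank}), $r$ lies in $M$ and all entries of its multidegree
$\kappa$ are positive. Therefore
$X=\operatorname{Proj}\bigoplus_{\nu\ge0}R_{\nu\kappa}$. The map
$f\mapsto f-\nu r$ identifies the elements of $M$ of multidegree
$\nu\kappa$ with the lattice points of $\nu\Delta^*$, where
$\Delta^*=\{\mu:\mu\ge-1\text{ on }\Delta\}$. So $X$ is the toric variety
of the polytope $\Delta^*$, whose normal fan is $\Sigma$.

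The stratum $W_b$ corresponds to the face of $\Delta^*$ on which $\mu=-1$
along $\delta(b)$. Its homogeneous ideal is thus spanned by those $f$ which
are not constant on the vertices of $b$, that is, which satisfy
$f(a)<f(c)$. This holds exactly when one of the sets $\{f\ge1\}$,
$\{f\ge2\},\dots$ contains $c$ but not $a$.
\end{proof}

\begin{remark}
For the Grassmannian $F(k,n)$, label a path by the positions of its $k$
horizontal steps, counted from the lower left end. The boxes have upper
right vertices $(j,i)$ with $0<j<k$ and $0<i<n-k$. A path passes through
the centre of such a box if and only if exactly $j$ of its labels are at
most $i+j$. These paths form the Bruhat interval from
\[
(1,\dots,j,\ i+j+1,\dots,i+k)\quad\text{to}\quad
(i+1,\dots,i+j,\ n-k+j+1,\dots,n).
\]
By Theorem~\ref{main}, a point of $X$ is singular if and only if all its
coordinates in one of these intervals vanish. This is the description
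conjectured in \cite{GL2}; see also \cite{BL2}.
\end{remark}

\end{document}
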